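\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bo}{\boldsymbol o}
\newcommand{\FF}{\mathcal F/\mathcal F}
\newcommand{\IF}{\mathcal I/\mathcal F}
\newcommand{\II}{\mathcal I/\mathcal I}
\newcommand{\Top}{\operatorname{top}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Foil Classification on Arbitrary Random Networks]{Foil Classification and Evaporation\\ for Dynamics on Arbitrary Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
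\subjclass[2020]{Primary 60C05; Secondary 37A20, 37A40, 05C80}
\keywords{Random networks, vertex-shift, foliation, Eternal Family Tree, mass transport, Radon--Nikodym cocycle.}

\begin{abstract}
Baccelli, Haji-Mirsadeghi and Khezeli divided the components of a vertex-shift on a unimodular network into three classes, according to the sizes of the component and of its foils. Here unimodularity is removed. When sizes are measured by Radon--Nikodym weights, there are exactly six classes, and each is realized by a tree of bounded degree.

In the unimodular case, descendant trees are finite outside the two-ended class. The optimal general form of this fact is obtained. Outside the corresponding class, an acyclic component satisfies a weak-type inequality, with sharp constant, for the number of descendants of weight at least $t$. This number is almost surely $O(1/\psi(t))$ for all vertex-shifts, where $\psi$ is non-decreasing, if and only if $\int_0^1\psi(t)t^{-2}\,dt<\infty$.

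Finally, the unimodular classification is refined to a complete one. Two unimodular one-ended trees can be built on one vertex set with the same generations if and only if their sequences of mean offspring numbers have the same law. All possible laws are determined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vertex-shift is a rule $f$ which sends each vertex of a network to a vertex of the same network and commutes with isomorphisms. Two vertices $u,v$ lie in the same \emph{component} if $f^m(u)=f^n(v)$ for some $m,n$, and in the same \emph{foil} if this holds with $m=n$. The foil classification theorem of \cite{BHK} describes these partitions on a unimodular network. Almost surely, a component is finite (class $\FF$), or a two-ended tree with finite foils (class $\IF$), or a one-ended tree with infinite foils (class $\II$). In the last class every vertex has finitely many descendants, so that the component \emph{evaporates} under the iterates of $f$.

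These statements fail without unimodularity, already for the regular tree with a distinguished end. However, after a random move of its root, \emph{every} random rooted network satisfies a mass transport principle in which the vertices carry weights. It is therefore natural to replace the cardinality of a set by its weight.

The first result (Theorem~\ref{thm:class}) is the classification in this generality. The foils of a component have all finite or all infinite weight. The vertices whose descendants have infinite total weight form the \emph{core}, which is known to be empty, a line or a perfect tree \cite{TT}. In contrast with the unimodular case, the foils do not determine the core. Among components of infinite weight, exactly one of the six combinations is impossible. Together with the components of finite weight, this leaves six classes.

The second result (Theorem~\ref{thm:evap}) gives the exact rate of evaporation. The closest earlier result is due to Tserunyan and Tucker-Drob \cite{TT}. They proved that, unless the core is a line, the weights vanish at every backward end and every backward ray has finite weight. It is shown here that the weights of the backward paths from a vertex are uniformly bounded, and that the number of descendants of weight at least $t$ satisfies a universal bound $1/t$ in mean, after normalization. The almost sure bounds are characterized by an integral test. For instance, the bound
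\[
O\big(t^{-1}\log(1/t)\,(\log\log(1/t))^{1+\varepsilon}\big)
\]
always holds if $\varepsilon>0$ and can fail if $\varepsilon=0$.

The third result (Theorem~\ref{thm:complete}) concerns unimodular networks only. It replaces the alternative between finite and infinite foils by a complete invariant of the foliation, up to coupling, and describes the range of this invariant.

Section~\ref{sec:qi} introduces the weights. Sections~\ref{sec:class}, \ref{sec:evap} and~\ref{sec:complete} contain the three results in the above order. The framework is that of \cite{AL} and \cite{BHK}, and no result of \cite{TT} is assumed. Each of these sections closes with comments that separate what is known from what appears to be new.

\section{Quasi-Invariant Networks}\label{sec:qi}

\subsection{Definition}

A \textbf{network} is a connected, locally finite graph with marks in a Polish space. A \textbf{random network} $[\bG,\bo]$ is a random isomorphism class of rooted networks \cite{AL}. A function of a network and of one or two of its vertices is \textbf{covariant} if it is a measurable function of their isomorphism class. The network is omitted from the notation, as in $\varphi(v)$ or $g(u,v)$. A subset or a partition of the vertices is covariant if the indicator of the subset, or of the equivalence relation, is covariant.

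\begin{definition}
A random network is \textbf{quasi-invariant} if the measures
\[
A\mapsto\E\sum_v1_A[\bG,\bo,v],\qquad A\mapsto\E\sum_v1_A[\bG,v,\bo]
\]
have the same null sets. The density of the second with respect to the first, at $[G,u,v]$, is denoted by $w_u(v)$ and called the \textbf{weight} of $v$ relative to $u$.
\end{definition}

Thus, for every covariant $g\ge0$, one has the \textbf{mass transport principle}
\begin{equation}\label{eq:mtp}
\E\sum_v g(\bo,v)=\E\sum_v w_{\bo}(v)\,g(v,\bo).
\end{equation}
The network is \textbf{unimodular} if all weights equal 1. Almost surely, $w_u(v)w_v(y)=w_u(y)$ for all $u,v,y$; see \cite{FM,BHK}. Write $w=w_{\bo}$ and $w(A)=\sum_{v\in A}w(v)$. A set $A$ is \textbf{light} if $w(A)<\infty$ and \textbf{heavy} otherwise. In a non-empty light set $A$, the vertices of maximal weight form a finite non-empty set $\Top(A)$. These notions do not depend on the root. Adding i.i.d.\ marks preserves \eqref{eq:mtp}, as one sees by integrating $g$ over the marks.

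By the next lemma, the results of Sections~\ref{sec:class} and~\ref{sec:evap} apply to all random networks.

\begin{lemma}
Let $[\bG,\bo]$ be any random network. Let $\bo'$ be the position of a simple random walk from $\bo$ after an independent geometric number of steps, with values in $\{0,1,\dots\}$. Then $[\bG,\bo']$ is quasi-invariant.
\end{lemma}

\begin{proof}
Given $(\bG,\bo)$, every vertex has a positive probability to be $\bo'$. So each of the two measures vanishes on $A$ if and only if, a.s., no pair $(u,v)$ satisfies $[\bG,u,v]\in A$.
\end{proof}

\begin{example}\label{ex:basic}
An \textbf{Eternal Family Tree} (EFT) is a locally finite directed tree in which each vertex $v$ has exactly one outgoing edge, leading to its \textbf{parent} $F(v)$. Define $l$ by $l(u,u)=0$ and $l(u,F(v))=l(u,v)-1$. The $k$-th \textbf{generation} is $L_k=\{v:l(\bo,v)=k\}$. A random EFT is \textbf{offspring-invariant} with mean $m\in(0,\infty)$ if
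\[
\E\sum_{v:F(v)=\bo}\varphi(v)=m\,\E\varphi(\bo)
\]
for all covariant $\varphi\ge0$. By \cite[Section~5]{BHK}, it is then quasi-invariant with $w_u(v)=m^{-l(u,v)}$.

The \textbf{binary EFT}, in which every vertex has two children, is offspring-invariant with $m=2$. In the \textbf{Canopy Tree}, each vertex has a level $i\ge0$. It has two children of level $i-1$ if $i>0$, and none if $i=0$. This EFT is unimodular when the root has level $i$ with probability $2^{-i-1}$.
\end{example}

\subsection{On the Selection of Light Subsets}

Let $S$ be a covariant subset. Taking $g(u,v)=1_S(v)$ in \eqref{eq:mtp} shows that $\P[\bo\in S]=0$ implies $S=\emptyset$ a.s. So a property that holds a.s.\ at the root holds a.s.\ at all vertices. This will be used without mention.

\begin{lemma}[No Heavy/Light Inclusion]\label{lem:select}
Let $\Pi$ be a covariant partition and $S$ a covariant subset of a quasi-invariant network. Almost surely, every $E\in\Pi$ for which $E\cap S$ is non-empty and light is itself light.
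\end{lemma}

\begin{proof}
Let $g(u,v)=w(v)/w(E\cap S)$ if $u\in E$ and $v\in E\cap S$ for such an element $E$, and $g(u,v)=0$ otherwise. The left side of \eqref{eq:mtp} is at most 1. If $\bo\in E\cap S$ for such an $E$, the sum on the right side equals $w(E)/w(E\cap S)$. This ratio is therefore a.s.\ finite.
\end{proof}

\subsection{Bibliographical Comments}

The material of this section is standard. The weights form the Radon--Nikodym cocycle of \cite{FM}, and the words light and heavy come from percolation theory \cite{HPS}. Lemma~\ref{lem:select} is the weighted form of the no infinite/finite inclusion lemma of \cite{BHK}.

\section{Vertex-Shifts and Weighted Foil Classification}\label{sec:class}

\subsection{Foils and Cores}

A \textbf{vertex-shift} assigns to each network a map $f$ from its vertex set to itself, such that $1_{\{v=f(u)\}}$ is covariant. In this section and the next one, $f$ is a vertex-shift and $[\bG,\bo]$ is quasi-invariant.

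The graph $\bG^f$ has the edges $(v,f(v))$. It need not be locally finite. Each of its components is a tree or contains exactly one cycle. Put
\[
D_n(v)=f^{-n}(v),\qquad d_n(v)=\#D_n(v),\qquad D(v)=\bigcup_{n\ge0}D_n(v).
\]
If $u\in D(v)$, then $u$ is a \textbf{descendant} of $v$ and $v$ is an \textbf{ancestor} of $u$. They are called \textbf{proper} if $u\ne v$. The elements of $D_1(v)$ are the \textbf{children} of $v$.

The \textbf{foil} of $v$ is the increasing union $L(v)=\bigcup_nD_n(f^n(v))$. For a foil $L$, let $L_+$ be the foil containing $f(L)$. One has $f^{-1}(L_+)=L$. In an acyclic component, the successor map $L\mapsto L_+$ orders the foils like $\mathbb N$ or like $\Z$. In the first case there is a \textbf{youngest} foil.

Applying \eqref{eq:mtp} to $\varphi(u)1_{\{v=f^n(u)\}}$ gives, for covariant $\varphi\ge0$,
\begin{equation}\label{eq:transfer}
\E\sum_{y\in D_n(\bo)}w(y)\varphi(y)=\E\varphi(\bo).
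\end{equation}
In particular, all the sets $D_n(v)$ are a.s.\ light.

\begin{definition}
Let $K=\{v:D(v)\text{ is heavy}\}$, so that $f(K)\subseteq K$. The \textbf{core} of a component $C$ is $K\cap C$. A \textbf{branching vertex} is a vertex with at least two children in $K$. The core is a \textbf{line} if it is a bi-infinite directed path. It is \textbf{perfect} if it is non-empty and each of its vertices has a branching descendant.
\end{definition}

\subsection{General Classification Theorem}

\begin{theorem}[Foil Classification in Quasi-Invariant Networks]\label{thm:class}
Almost surely, each component $C$ of $\bG^f$ is of one of the following kinds.
\begin{enumerate}[(i)]
\item $C$ is light (class $\FF$). Its foils are light and its core is empty.
\item $C$ is a heavy tree and all its foils are light. The foils are ordered like $\Z$, and the core is
\begin{itemize}
\item empty (class $\IF/0$), or
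\item a line (class $\IF/1$), or
\item perfect (class $\IF/\infty$).
\end{itemize}
\item $C$ is a tree and all its foils are heavy. The core is
\begin{itemize}
\item empty (class $\II/0$), the foils being ordered like $\mathbb N$ or $\Z$, or
\item perfect (class $\II/\infty$), the foils being ordered like $\Z$.
\end{itemize}
\end{enumerate}
Each of the six classes occurs for a vertex-shift on a tree with degrees at most 3.
\end{theorem}

The last symbol in the name of a class counts the bi-infinite directed paths in the core. Four classes have simple examples: a single vertex for $\FF$, the bi-infinite path for $\IF/1$, the Canopy Tree for $\II/0$, and the binary EFT for $\II/\infty$. The other two are constructed in Subsection~\ref{sec:new}. Three lemmas prepare the proof.

\begin{lemma}\label{lem:foils}
Almost surely, every component with a cycle is light, and the foils of each component are all light or all heavy.
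\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:select} to the partition into components and the union of the cycles. For the second, it suffices to show that $L$ is light if and only if $L_+$ is. Consider the covariant subsets
\[
S_1=\bigcup_{L\text{ light}}f(\Top(L)),\qquad S_2=\bigcup_{L:\ L_+\text{ light}}f^{-1}\big(\Top(f(L))\big).
\]
If $L$ is light, then $S_1\cap L_+=f(\Top(L))$ is finite and non-empty. If $L_+$ is light, then $S_2\cap L$ is a non-empty finite union of sets $D_1(v)$, and hence is light. In both cases Lemma~\ref{lem:select} applies to the partition into foils.
\end{proof}

In particular, $K$ lies in the acyclic components.

\begin{lemma}[Recurrence in the Core]\label{lem:rec}
Let $S\subseteq K$ be covariant. Almost surely, each vertex of $S$ has a proper ancestor in $S$ and a proper descendant in $S$, and hence infinitely many of each.
\end{lemma}

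\begin{proof}
Let $B$ be either the set of vertices of $S$ with no proper ancestor in $S$, or the set of those with no proper descendant in $S$. In both cases, no vertex has two ancestors in $B$. So \eqref{eq:mtp}, with $g(u,v)=1_{\{v\in B,\,u\in D(v)\}}$, gives $\E[1_B(\bo)w(D(\bo))]\le1$. Since $B\subseteq K$, this forces $B=\emptyset$ a.s.
\end{proof}

\begin{lemma}\label{lem:core}
Almost surely, each core is empty, a line or perfect.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rec} with $S=K$, and since $f(K)\subseteq K$, each vertex of $K$ has a child in $K$. So a non-empty core with no branching vertex is a line. Let $S$ consist of the vertices of $K$ which have no branching descendant, although their component contains a branching vertex $b$. All but finitely many ancestors of such a vertex are ancestors of $b$, and thus lie outside $S$. By Lemma~\ref{lem:rec}, $S$ is a.s.\ empty.
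\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $C$ be a heavy component. By Lemmas~\ref{lem:foils} and~\ref{lem:core}, it is a tree, its foils are all light or all heavy, and its core has one of three forms. A line meets each foil of $C$ in exactly one vertex. So if the core is a line, the foils are light by Lemma~\ref{lem:select}.

Suppose that $C$ has a youngest foil. Lemma~\ref{lem:select}, applied to the components and the union of the youngest foils, shows that this foil is heavy. Moreover, each $D(v)$ is then a finite union of light sets $D_n(v)$. So $C$ is of class $\II/0$. The last claim of the theorem follows from the four examples above and Proposition~\ref{prop:new}.
\end{proof}

\subsection{Light Foils Without a Line}\label{sec:new}

The idea is to stretch the edges of a tree so irregularly that few of the original vertices remain in a common generation.

Let $[\bT,\bo]$ be the Canopy Tree or the binary EFT. Give its vertices i.i.d.\ integer marks $\xi(v)$ with
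\[
\P[\xi\ge k]=(1+\log k)^{-1/2},\qquad k\ge1.
\]
Let $\bT^*$ have the vertices $(v,j)$, $0\le j<\xi(v)$, marked by $(\xi(v),j)$. The parent of $(v,j)$ is $(v,j+1)$ if $j+1<\xi(v)$, and $(F(v),0)$ otherwise. The root $\bo^*$ is uniform among the vertices $(\bo,j)$.

\begin{proposition}\label{prop:new}
The tree $[\bT^*,\bo^*]$ is quasi-invariant. For the parent vertex-shift, it is of class $\IF/0$ if $\bT$ is the Canopy Tree, and of class $\IF/\infty$ if $\bT$ is the binary EFT.
\end{proposition}

\begin{proof}
Given $g$ on $\bT^*$, apply \eqref{eq:mtp} on $\bT$ to $\xi(u)^{-1}\sum_{i,j}g((u,i),(v,j))$. This yields \eqref{eq:mtp} on $\bT^*$, with weights proportional to $w^*(v,j)=w(v)/\xi(v)$. So $\bT^*$ is heavy, and $(v,j)$ is in the core if and only if $v$ is. The core is thus empty in the first case and perfect in the second.

Let $W$ be the set of $v\ne\bo$ such that $(v,0)$ is in the foil of $(\bo,0)$. It suffices to prove that $w(W)<\infty$ a.s. Indeed, Lemma~\ref{lem:select} for the subset $\{(v,0):v\in\bT\}$ then shows that this foil is light, and Lemma~\ref{lem:foils} extends this to all foils.

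Put $s_a=\sum_{i<a}\xi(F^i(\bo))$. A vertex of $W$ is neither an ancestor nor a descendant of $\bo$. Let $v$ be a vertex whose first common ancestor with $\bo$ is $F^a(\bo)=F^b(v)$, with $a,b\ge1$. Then $v\in W$ if and only if $\sum_{i<b}\xi(F^i(v))=s_a$, and this sum is independent of the marks of the ancestors of $\bo$. For given $a,b$, these vertices have total weight at most $c2^a$. Here $c=1$ in the binary EFT, and $c=2^i$ in the Canopy Tree with root at level $i$. Hence
\begin{equation}\label{eq:W}
\E\big[w(W)\mid\bT,\bo,(s_a)_a\big]\le c\sum_{a\ge1}2^au(s_a),\qquad u(s):=\sum_{b\ge1}\P[\xi_1+\dots+\xi_b=s],
\end{equation}
where the $\xi_i$ are independent copies of $\xi$.

By convexity, $\P[\xi=k]$ is non-increasing, and so is at most $1/k$. If $b$ terms sum to $s$, then all are at most $s$ and one is at least $s/b$. With $q=\P[\xi\le s]$, this gives
\[
u(s)\le\sum_{b\ge1}b\cdot\frac bs\,q^{b-1}\le\frac2{s(1-q)^3}=O(s^{-1/2}).
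\]
On the other hand, $\P[s_a<16^a]\le\big(1-(1+a\log16)^{-1/2}\big)^a$ is summable. So $u(s_a)=O(4^{-a})$ a.s., and the series in \eqref{eq:W} converges.
\end{proof}

\subsection{Bibliographical Comments}

The cardinality classification was proved for point processes in \cite{BH}, and for unimodular networks and offspring-invariant EFTs in \cite{BHK}. Murphy \cite{Mu} extended it to point processes on unimodular groups and showed that it fails on the $ax+b$ group. The core and Lemma~\ref{lem:core} are due to Tserunyan and Tucker-Drob \cite{TT}, in the language of Borel functions. Lemma~\ref{lem:rec} is a form of the classical recurrence on the conservative part \cite{Aa}. Proofs are included because networks may have automorphisms. The complete list of combinations of foils and cores, including Proposition~\ref{prop:new}, appears to be new.

\section{The Rate of Evaporation}\label{sec:evap}

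\subsection{Evaporation Theorem}

Define the \textbf{weighted height} of a vertex and the counting function of its descendants by
\[
H(v)=\sup_{n\ge0}\ \sup_{y\in D_n(v)}\ \sum_{j=0}^nw_v(f^j(y)),\qquad N_v(t)=\#\{y\in D(v):w_v(y)\ge t\},
\]
with $N_v(\infty)=0$. Call a component \textbf{evaporating} if it is acyclic and not of class $\IF/1$.

\begin{theorem}[Sharp Evaporation]\label{thm:evap}
\leavevmode
\begin{enumerate}[(i)]
\item Almost surely, $H(v)<\infty$ for all $v$ in evaporating components, whereas $N_v(1)=\infty$ for all $v$ in the core of a component of class $\IF/1$.
\item For all $t>0$,
\begin{equation}\label{eq:weak}
\E\big[N_{\bo}(tH(\bo))\big]\le\frac1t.
\end{equation}
The constant 1 is optimal, even among unimodular networks.
\item For a non-decreasing $\psi:(0,\infty)\to(0,\infty)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\int_0^1\psi(t)t^{-2}\,dt<\infty$.
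\item For every vertex-shift on every quasi-invariant network, almost surely $\sum_{y\in D(v)}\psi(w_v(y))<\infty$ for all $v$ in evaporating components.
\item For every vertex-shift on every quasi-invariant network, almost surely $N_v(t)=O(1/\psi(t))$ as $t\to0$, for all $v$ in evaporating components.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:uni}
The three classes of \cite{BHK} are recovered when all weights equal 1. By (i) and (ii), $\#D(v)=N_v(1)$ is finite in evaporating components, so no core is perfect. In class $\IF/0$, a finite foil would have finitely many descendants, and there would be a youngest foil. So only $\FF$, $\IF/1$ and $\II/0$ remain.
\end{remark}

The main step in the proof is the following lemma.

\begin{lemma}\label{lem:height}
Almost surely, no vertex has two children of infinite weighted height.
\end{lemma}

\begin{proof}
Let $H_0=1$ and $H_{n+1}(v)=1+\sup_{y\in D_1(v)}w_v(y)H_n(y)$, with $\sup\emptyset=0$. Then $H_n$ increases to $H$. By \eqref{eq:transfer} and induction, $\E H_n(\bo)\le n+1$. Consider
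\[
R_n(v)=\sum_{y\in D_1(v)}w_v(y)H_n(y)-\sup_{y\in D_1(v)}w_v(y)H_n(y)\ \ge0.
\]
By \eqref{eq:transfer} again,
\[
\E R_n(\bo)=\E H_n(\bo)-\big(\E H_{n+1}(\bo)-1\big)\le1.
\]
If $y,y'$ are distinct children of $\bo$, then $R_n(\bo)\ge\min\{w(y)H_n(y),w(y')H_n(y')\}$. If $H(y)=H(y')=\infty$, this tends to infinity. By Fatou's lemma, that event has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evap}]
(i). Let $J$ be the set of vertices of acyclic components with $H=\infty$. Then $f(J)\subseteq J$. Also $J\subseteq K$, because $H(v)\le w_v(D(v))$ in a tree. If a component meets $J$, then each of its vertices has only finitely many ancestors outside $J$. Apply Lemma~\ref{lem:rec} to the part of $K\setminus J$ lying in such components. It follows that this part is empty. By Lemma~\ref{lem:height}, these components have no branching vertex, and so are of class $\IF/1$. This proves the first claim.

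In the components of class $\IF/1$, let $S$ be the set of $v\in K$ such that $w(u)<w(v)$ for all proper descendants $u\in K$ of $v$. For $v\in S$, let $\sigma(v)$ be its first proper ancestor in $S$. Since the core is a line, Lemma~\ref{lem:rec} shows that $\sigma$ is a bijection of $S$. So \eqref{eq:mtp}, with $g(u,v)=1_{\{v\in S,\,u=\sigma(v)\}}$, gives
\[
\P[\bo\in S]=\E\big[1_S(\bo)\,w(\sigma(\bo))\big].
\]
But $w(\sigma(\bo))>1$ when $\bo\in S$. Hence $S=\emptyset$ a.s. Thus each vertex of the line has a proper descendant in the line which is at least as heavy. By iteration it has infinitely many.

(ii). Apply \eqref{eq:mtp} to $g(u,v)=1_{\{v\in D(u),\ w_u(v)\ge tH(u)\}}$. The left side of \eqref{eq:weak} becomes $\E\,w(A)$, where $A$ is the set of ancestors $u$ of $\bo$ with $w(u)H(u)\le1/t$. If $u=f^n(\bo)\in A$, then the definition of $H$ gives
\[
\sum_{j=0}^nw(f^j(\bo))\le w(u)H(u)\le\frac1t.
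\]
So $w(A)\le1/t$, which proves \eqref{eq:weak}.

In the Canopy Tree, a vertex of level $i$ has $H=i+1$ and $2^{i+1}-1$ descendants. For $t=1/n$, the left side of \eqref{eq:weak} is then $\sum_{i=0}^{n-1}(1-2^{-i-1})\ge n-1$. This proves optimality.

(iii). By monotonicity, (a) is equivalent to $\sum_k2^k\psi(2^{-k})<\infty$. For each constant $M$, \eqref{eq:weak} gives $\E[N_{\bo}(t)1_{\{H(\bo)\le M\}}]\le M/t$. So on $\{H(\bo)\le M\}$, only finitely many descendants of $\bo$ have weight at least 1. The others contribute at most $\sum_{k\ge0}\psi(2^{-k})N_{\bo}(2^{-k-1})$ to the sum in (b). Under (a), this has finite expectation on that event. Together with (i), this proves (b). Next, (b) implies (c) because $\psi(t)N_v(t)\le\sum_{y\in D(v)}\psi(w_v(y))$. Finally, (c) implies (a) by Proposition~\ref{prop:slow} below.
\end{proof}

\subsection{Trees with Slow Evaporation}

\begin{proposition}\label{prop:slow}
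Let $\psi>0$ be non-decreasing, with $\sum_k2^k\psi(2^{-k})=\infty$. There is an offspring-invariant EFT with mean 2 such that, almost surely,
\[
\limsup_{k\to\infty}\psi(2^{-k})\,d_k(\bo)=\infty.
\]
\end{proposition}

In such a tree the vertices of $D_k(\bo)$ have weight $2^{-k}$. So the tree is evaporating by Theorem~\ref{thm:evap}(i), and $N_{\bo}(2^{-k})\ge d_k(\bo)$. Hence (c) fails.

\begin{proof}
Let $a_k=\min\{1,2^k\psi(2^{-k})\}$. Then $\sum_ka_k=\infty$ and $a_{k+1}\le2a_k$. Therefore $\sum_ia_{iQ}=\infty$ for every integer $Q\ge1$.

Define integers $q_n\ge2$ and probabilities $\pi_n$ on $\{0,\dots,q_n-1\}$ by induction. Put $Q_n=q_1\cdots q_{n-1}$. For $1\le i<q_n$, let $\pi_n(q_n-1-i)/\pi_n(q_n-1)$ be the largest element of $2^{\Z}$ not exceeding $a_{iQ_n}/n$. By the divergence above, $q_n$ can be chosen so large that all values of $\pi_n$ are at most $2^{-n}$.

The measure $\pi=\bigotimes_n\pi_n$ has no atoms. Let $\tau$ be the odometer, which adds 1 to the first digit of $y=(y_n)_{n\ge1}$, with carry. For $k\in\Z$, the product
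\[
\omega_k(y)=\prod_n\frac{\pi_n((\tau^ky)_n)}{\pi_n(y_n)}
\]
has a.s.\ finitely many factors different from 1, and lies in $2^{\Z}$. It is the density of $A\mapsto\pi(\tau^kA)$, so that $\int\omega_k\cdot h\circ\tau^k\,d\pi=\int h\,d\pi$. By the Borel--Cantelli lemma, a.s.\ $i:=q_n-1-y_n\ge1$ for all large $n$. For $k=iQ_n$, the map $\tau^k$ changes only the $n$-th digit of $y$, into $q_n-1$. Thus $a_k\omega_k(y)\ge n$, and
\begin{equation}\label{eq:spike}
\limsup_{k\to\infty}a_k\omega_k(y)=\infty\quad\text{a.s.}
\end{equation}

Let $\varphi=\sup_{i\ge0}2^{-i}\omega_{-i}$. Then $\varphi\ge1$ and $\int\varphi\,d\pi\le2$, so $\varphi\in2^{\Z}$ a.s. Moreover,
\[
\omega_1(y)\varphi(\tau y)=\sup_{i\ge0}2^{-i}\omega_{1-i}(y)\ge\varphi(y)/2.
\]
Hence $c(y)=2\omega_1(y)\varphi(\tau y)/\varphi(y)$ is a positive integer. Sample $y$ from $\pi$ biased by $\varphi$, and take the EFT in which every vertex of generation $k\in\Z$ has $c(\tau^ky)$ children. Moving the root to a child replaces $y$ by $\tau y$, and $\E[c(y)h(\tau y)]=2\E h(y)$ for all $h\ge0$. So this EFT is offspring-invariant with mean 2. Finally,
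\[
d_k(\bo)=2^k\omega_k(y)\frac{\varphi(\tau^ky)}{\varphi(y)}\ge\frac{2^k\omega_k(y)}{\varphi(y)},
\]
and the claim follows from \eqref{eq:spike}.
\end{proof}

\subsection{Evaporation in Mean}

Let $M_n$ be the largest weight in $D_n(\bo)$, or 0 if this set is empty. By Theorem~\ref{thm:evap}, $M_n\to0$ a.s.\ when the component of $\bo$ is evaporating. Convergence in mean singles out the heavy foils. In the unimodular case $M_n\in\{0,1\}$, and the two notions coincide.

\begin{proposition}
One has $\E M_n\to0$ if and only if all foils are a.s.\ heavy.
\end{proposition}

\begin{proof}
Let $\beta_n(v)=1/\#\Top(D_n(f^n(v)))$ if $v\in\Top(D_n(f^n(v)))$, and $\beta_n(v)=0$ otherwise. By \eqref{eq:transfer}, $\E M_n=\E\beta_n(\bo)$. The sequence $\beta_n(v)$ is non-increasing. Its limit is positive exactly when $v$ is one of finitely many vertices of maximal weight in $L(v)$. Such vertices exist in every light foil and, by Lemma~\ref{lem:select}, in no heavy foil.
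\end{proof}

\subsection{Bibliographical Comments}

The qualitative dichotomy behind Theorem~\ref{thm:evap}(i) is proved in \cite{TT}: outside the essentially two-ended case, all back ends vanish and have geodesics of finite weight. Both conclusions follow from parts (i) and (ii). The uniform bound $H<\infty$, inequality \eqref{eq:weak} and the integral test appear to be new. The weights of ancestors behave differently, and may oscillate \cite{BCR}.

The recursion for $H_n$ is that of discounted tree sums, studied under independence assumptions in \cite{AB}. The use of a non-singular transformation with large peaks of its densities, as in \eqref{eq:spike}, is in the spirit of Chacon's counterexample in ergodic theory \cite{Ch}.

\section{A Complete Invariant of Unimodular Foliations}\label{sec:complete}

In this section all networks are unimodular. The component of the root, conditioned on being infinite, is then a unimodular EFT, so it is enough to consider EFTs. In view of Remark~\ref{rem:uni}, their two classes are written $\IF$ and $\II$.

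\subsection{Foil Equivalence and Mean Offspring Sequences}

\begin{definition}
Two unmarked unimodular EFTs are \textbf{foil-equivalent} if there is a unimodular network $[\bG,\bo]$ with two vertex-shifts $f,f'$ such that $[\bG^f,\bo]$ and $[\bG^{f'},\bo]$ have the laws of the two trees and, a.s., have the same $k$-th generation for every $k\in\Z$.
\end{definition}

Given a vertex-shift, let $\mathcal J$ be the $\sigma$-field of the events which are invariant under moving the root within its foil.

\begin{lemma}\label{lem:avg}
Let $\varphi$ be covariant with $\E|\varphi(\bo)|<\infty$. The average of $\varphi$ over $D_n(f^n(\bo))$ converges a.s.\ to $\E[\varphi(\bo)\mid\mathcal J]$.
\end{lemma}

\begin{proof}
Let $\mathcal J_n$ consist of the events invariant under moving the root within $D_n(f^n(\bo))$. For $\varphi\ge0$ and $A\in\mathcal J_n$, let each $u$ spread the mass $\varphi(u)1_A[\bG,u]$ evenly over $D_n(f^n(u))$. By \eqref{eq:mtp}, the average equals $\E[\varphi(\bo)\mid\mathcal J_n]$. Since $\mathcal J_n$ decreases to $\mathcal J$, the reverse martingale theorem applies.
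\end{proof}

Take $\varphi=d_1$ in a unimodular EFT. Almost surely, for each non-empty generation $L_k$, the limit
\[
r_k=\lim_{n\to\infty}\frac{d_{n+k+1}(F^n(\bo))}{d_{n+k}(F^n(\bo))}
\]
exists and is finite. Put $r_k=0$ if $L_k$ is empty. Call $r=(r_k)_{k\in\Z}$ the \textbf{mean offspring sequence}. It is $\mathcal J$-measurable, and $r_0=\E[d_1(\bo)\mid\mathcal J]$. Let $\theta$ denote the shift of sequences, $(\theta r)_k=r_{k+1}$.

\begin{theorem}[Complete Classification of Class $\II$]\label{thm:complete}
\leavevmode
\begin{enumerate}[(i)]
\item Two unimodular EFTs of class $\II$ are foil-equivalent if and only if their mean offspring sequences have the same law.
\item A probability $\nu$ on $[0,\infty)^{\Z}$ is the law of the mean offspring sequence of such a tree if and only if $\nu[r_k=0,\,r_{k+1}>0]=0$ for all $k$ and, for all measurable $h\ge0$,
\begin{equation}\label{eq:adm}
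\int r_0\,h(\theta r)\,d\nu=\int h(r)\,d\nu.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
By the law of large numbers, the non-degenerate critical Eternal Galton--Watson Trees of \cite{BHK} have $r\equiv1$. So they are all foil-equivalent, whatever their offspring laws. On the other hand, for $a>1$, let $r$ alternate between $a$ and $1/a$, with $\nu[r_0=a]=1/(1+a)$. Then \eqref{eq:adm} holds. So class $\II$ splits into a continuum of equivalence classes.
\end{example}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:complete}]
Suppose that $f$ and $f'$ have the same generations. They define the same $\mathcal J$. For $A\in\mathcal J$, \eqref{eq:transfer} gives $\E[d_1(\bo)1_A]=\P[[\bG,f(\bo)]\in A]$. The right side is the same for $f'$. So the two trees have the same $r_0$ a.s., and hence the same $r$.

In any unimodular EFT, $\E[r_0h(\theta r)]=\E[d_1(\bo)h(\theta r)]=\E h(r)$ by \eqref{eq:transfer}. Also $\E[d_1(\bo)1_{\{r_0=0\}}]=0$. So, a.s., $r_k=0$ implies that $L_{k+1}$ is empty.
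\end{proof}

Sufficiency is proved in the next two subsections.

\subsection{Poisson Trees}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:complete}(ii)]
Taking $h=1_{\{r_{-1}=0\}}$ in \eqref{eq:adm} gives $r_{-1}>0$ a.s. Hence $r_k>0$ for all $k<0$. Define $(\lambda_k)_{k\in\Z}$ by $\lambda_0=1$ and $\lambda_{k+1}=r_k\lambda_k$. For $k\ge0$, iterating \eqref{eq:adm} gives $\int\lambda_k\,h(\theta^kr)\,d\nu=\int h\,d\nu$. Replacing $h$ by $\lambda_{-k}h$ yields
\begin{equation}\label{eq:adm2}
\int1_{\{\lambda_k>0\}}h(\theta^kr)\,d\nu=\int\lambda_{-k}\,h(r)\,d\nu.
\end{equation}
In particular $\int\lambda_{-k}\,d\nu\le1$, so $\liminf_{k\to\infty}\lambda_{-k}<\infty$ a.s.

Sample $r$ from $\nu$. Given $r$, let $\Phi_k$ be independent Poisson processes on $\mathbb R$ with intensities $\lambda_k$, and add the point 0 to $\Phi_0$. The vertices are the pairs $(x,k)$ with $x\in\Phi_k$, and the root is $(0,0)$. The parent of $(x,k)$ is $(y,k-1)$, where $y$ is the first point of $\Phi_{k-1}$ strictly to the right of $x$. This graph is locally finite.

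\emph{Connectedness.} Fix $r$ and $k\le0$, and iterate the parent rule from two integer positions on line $k$. At each step both positions move by exponential variables of the same mean, and their order is preserved. So their gap is a non-negative martingale, and is a.s.\ bounded. If the gap is $\delta$ before the step to line $j$, the positions merge at this step with conditional probability $e^{-\lambda_j\delta}$. These probabilities have an infinite sum a.s. By L\'evy's conditional Borel--Cantelli lemma, the positions merge. By monotonicity, any two vertices have a common ancestor. So the graph is an EFT with $L_k=\Phi_k\times\{k\}$.

\emph{Unimodularity.} By additivity and symmetry, it suffices to check \eqref{eq:mtp} for $g$ supported on pairs $u\ne v$ with $l(u,v)=k$, for a fixed $k\ge0$. Let $\Gamma(r,x)$ be the expectation, given $r$, of $g((x,-k),(0,0))$ when the vertex $(x,-k)$ is added. By the Mecke formula for Poisson processes \cite{LP},
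\[
\E\sum_ug(u,\bo)=\int\lambda_{-k}\int_{\mathbb R}\Gamma(r,x)\,dx\,d\nu.
\]
Now suppose $\lambda_k>0$ and add $(x,k)$ instead. The map $(y,j)\mapsto(\lambda_k(y-x),j-k)$ commutes with the parent rule. It transforms the intensities associated with $r$ into those associated with $\theta^kr$. Therefore
\begin{align*}
\E\sum_vg(\bo,v)&=\int_{\{\lambda_k>0\}}\lambda_k\int_{\mathbb R}\Gamma(\theta^kr,-\lambda_kx)\,dx\,d\nu\\
&=\int_{\{\lambda_k>0\}}\int_{\mathbb R}\Gamma(\theta^kr,x)\,dx\,d\nu.
\end{align*}
The two expressions agree by \eqref{eq:adm2}. Since $L_0$ is infinite, the class is $\II$.

\emph{The mean offspring sequence.} Let $\lambda_k>0$. For large $n$, the set $D_{n+k}(F^n(\bo))$ consists of the points of $\Phi_k$ in an interval $(a_n,b_n]$, where $a_n,b_n\in\Phi_k$, $a_n\to-\infty$ and $b_n\to\infty$. Their children are the points of $\Phi_{k+1}$ in $[a_n,b_n)$. By the law of large numbers, the ratio of the two counts tends to $\lambda_{k+1}/\lambda_k=r_k$. If $\lambda_k=0$, then $L_k$ is empty and $r_k=0$ by assumption.
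\end{proof}

\subsection{Matching Two Trees}

Let $\bT_1$ and $\bT_2$ be unimodular EFTs of class $\II$ whose mean offspring sequences have the same law $\nu$. Marks are first added so that the two trees have the same information in $\mathcal J$. The marked trees are then matched by a back-and-forth construction.

\begin{lemma}\label{lem:marks}
The two trees can be marked, keeping unimodularity, so that each satisfies the following.
\begin{enumerate}[(i)]
\item The marks include distinct numbers $U(v)\in[0,1]$, and $U(\bo)$ is uniform given $\mathcal J$.
\item There is a covariant function $p$ with values in $Z=(\mathbb R^3)^{\Z}$ such that $p(v)=\theta^{l(u,v)}p(u)$, and $p(\bo)$ generates $\mathcal J$ up to null sets.
\end{enumerate}
Moreover, $p(\bo)$ has the same law for both trees.
\end{lemma}

\begin{proof}
Give both trees i.i.d.\ uniform marks $U$. For $i=1,2$, choose a real covariant function on the marked tree $\bT_i$ which is constant on generations and generates $\mathcal J$ up to null sets. This is possible because the measure algebra is separable. Let $z_i$ be the sequence of its values on the generations $L_k$, with value 0 on the empty ones. Let $\kappa_i(r)$ be the conditional law of $z_i$ given $r$.

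As in the proof of necessity, $\E[r_0h(\theta r,\theta z_i)]=\E h(r,z_i)$. Comparing this with \eqref{eq:adm}, for product functions $h$, gives
\begin{equation}\label{eq:kappa}
\theta_*\kappa_i(r)=\kappa_i(\theta r)\quad\text{for $\nu$-a.e.\ $r$ with $r_0>0$.}
\end{equation}
Given the marked tree $\bT_1$, sample $z_2$ from $\kappa_2(r)$, and give each vertex $v$ the further mark $\theta^{l(\bo,v)}z_2$. By \eqref{eq:kappa}, the law of this marking is a.s.\ the same whether it is constructed from a vertex or from one of its children. So it does not depend on the root, and \eqref{eq:mtp} is preserved. Mark $\bT_2$ symmetrically. On both trees put $p(\bo)=(r,z_1,z_2)$. Its law is the same on both, since $z_1$ and $z_2$ are conditionally independent given $r$.

Let $\varphi$ be a bounded function of $(\bT_1,U)$, and let $h$ be bounded. By Lemma~\ref{lem:avg}, applied before and after the new marking, $\E[\varphi\,h(z_2)\mid\mathcal J]=\E[\varphi\mid z_1]\,h(z_2)$. Such products span a dense subspace of $L^1$, which proves (ii). Since $L_0$ is infinite, the average of $1_{\{U\le s\}}$ over $D_n(F^n(\bo))$ tends to $s$. This proves (i). The same arguments apply to $\bT_2$.
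\end{proof}

Let $(X,\mu)$ and $(X',\mu')$ be the standard probability spaces of these marked rooted trees. Since the marks are distinct, the vertices of a tree $x\in X$ can be identified with the points of $X$ obtained by moving its root. Null sets are discarded below, together with all their re-rootings.

A \textbf{move of degree $k$} is a Borel injection $\gamma$ from a Borel subset of $X$ into $X$ such that $\gamma x$ is a vertex of $x$ with $l(x,\gamma x)=k$. By \eqref{eq:mtp}, moves preserve $\mu$. For $A\subseteq X$, let $|A|$ be the measure $E\mapsto\mu(A\cap p^{-1}E)$ on $Z$. Then $|\gamma A|=\theta^k_*|A|$ for $A$ in the domain of $\gamma$. These definitions and the next lemma also apply to $X'$.

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}[(i)]
\item If $|A|$ is a countable sum of measures $\beta_j$, then $A$ has a partition into sets $B_j$ with $|B_j|=\beta_j$.
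\item If $|B|=\theta^k_*|A|$, then some move of degree $k$ maps $A$ onto $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By Lemma~\ref{lem:marks}(i), $s\mapsto\mu[A\cap\{U\le s\}\mid p=z]$ is continuous for a.e.\ $z$. Let $s(z)$ be the least $s\ge0$ at which it equals the density of $\beta_1$ with respect to $|X|$. Put $B_1=A\cap\{U\le s(p)\}$, and repeat with $A\setminus B_1$ and $\beta_2$, and so on. The final remainder is null.

(ii). By exchanging $A$ and $B$, one may assume $k\le0$. By the Feldman--Moore theorem \cite{FM}, countably many moves $\gamma_1,\gamma_2,\dots$ of degree $k$ cover all pairs $(x,y)$ with $l(x,y)=k$. At step $j$, match each unmatched $x\in A$ with $\gamma_jx$, provided the latter is defined and is an unmatched point of $B$. This defines a move. The remainders $A_0$ and $B_0$ satisfy $|B_0|=\theta_*^k|A_0|$, and no pair in $A_0\times B_0$ has $l(x,y)=k$.

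The union of the generations meeting $B_0$ belongs to $\mathcal J$, and so has the form $p^{-1}(E)$. The measure $|B_0|$ is carried by $E$. So $\theta^kp(x)\in E$ for a.e.\ $x\in A_0$. This says that the generation of the $|k|$-th ancestor of $x$ meets $B_0$, which was excluded. Hence $A_0$ and $B_0$ are null.
\end{proof}

An \textbf{array} is a countable Borel partition of $X$ into \textbf{cells}, grouped into finite \textbf{columns}, together with a move $\gamma_{QP}$ from $P$ onto $Q$ for any two cells of a column. It is required that $\gamma_{RQ}\gamma_{QP}=\gamma_{RP}$. The \textbf{fibre} of $x\in P$ is the finite set of the points $\gamma_{QP}x$.

An array $\mathcal B$ \textbf{refines} $\mathcal A$ if its partition is finer and each move of $\mathcal A$, restricted to a cell of $\mathcal B$, is a move of $\mathcal B$. Arrays on $X$ and $X'$ are \textbf{matched} by a bijection $P\mapsto P'$ between their cells if it preserves the columns and the degrees of the moves, and $|P'|=|P|$.

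\begin{lemma}\label{lem:array}
Let $\mathcal A$ and $\mathcal A'$ be matched arrays.
\begin{enumerate}[(i)]
\item Given a Borel set $E\subseteq X$ and $j\ge1$, there is a refinement $\mathcal B$ of $\mathcal A$ in which $E$ is a union of cells and, with probability at least $1-2^{-j}$, the fibre of $x$ contains the ball of radius $j$ around $x$.
\item Every refinement $\mathcal B$ of $\mathcal A$ is matched with a refinement $\mathcal B'$ of $\mathcal A'$, in a way that respects the inclusions of new cells in old cells and the action of old moves on new cells.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Group the vertices into \emph{$n$-blocks} according to their first ancestor $u$ with $D_n(u)\ne\emptyset$. In class $\II$ descendant trees are finite. So the blocks are finite, and any finite set of vertices lies in a single $n$-block for all large $n$. In each $n$-block, merge all the fibres of $\mathcal A$ that it contains, and leave the other fibres unchanged. For large $n$, the new fibres have the required property.

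List a new fibre as $x_1,\dots,x_q$, in the order of the marks $U$. Its \emph{type} records $q$, the numbers $l(x_a,x_b)$, the cell of $\mathcal A$ containing each $x_a$, which $x_a$ lie in $E$, and which pairs lie in a common old fibre. There are countably many types. Each type defines a column, whose $a$-th cell consists of the $a$-th points of the fibres of this type. The moves are the maps $x_a\mapsto x_b$. This array refines $\mathcal A$.

(ii). Choose a cell $P$ in each column of $\mathcal A$, and call the cells of $\mathcal B$ contained in it \emph{basic}. By Lemma~\ref{lem:compare}(i), partition $P'$ into sets $B'$ with $|B'|=|B|$, one for each basic $B\subseteq P$. Every cell of $\mathcal B$ is uniquely of the form $\gamma_{QP}B$ with $B$ basic. Match it with $\gamma_{Q'P'}B'$, which has the same measure $|\cdot|$.

In each column of $\mathcal B$, fix a basic cell $B_0$. For every other basic cell $B$ of the column, Lemma~\ref{lem:compare}(ii) gives a move from $B_0'$ onto $B'$ with the degree of $\gamma_{BB_0}$. For $B=B_0$ take the identity. Composing with the moves $\gamma_{Q'P'}$ gives a move from $B_0'$ onto each cell of the matched column. Define the move between any two of these cells by passing through $B_0'$. From $\gamma_{Q'P'}B'$ to $\gamma_{R'P'}B'$, this move is the restriction of $\gamma_{R'Q'}$. So the resulting array has the stated properties.
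\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:complete}(i)]
The arrays with the single cells $X$ and $X'$ are matched by Lemma~\ref{lem:marks}. Apply Lemma~\ref{lem:array} repeatedly, exchanging the roles of $X$ and $X'$ at each step. Let $j\to\infty$, and let $E$ run through a countable generating family of each space. This gives two refining sequences of matched arrays. On each side the cells generate the $\sigma$-field, and the fibre of a.e.\ point increases to its whole tree.

The matching of the cells extends to an isomorphism of measure algebras. As the spaces are standard, it is induced by a measure-preserving isomorphism $\Psi:X\to X'$. Let $\gamma,\gamma'$ be corresponding moves at some stage. For every later cell $C$ in the domain of $\gamma$, one has $\Psi(\gamma C)=\gamma'(\Psi C)$ up to null sets. Since these cells generate, $\Psi\gamma=\gamma'\Psi$ a.e. Hence, for a.e.\ $x$, the map $\Psi$ sends the vertices of $x$ bijectively onto those of $\Psi x$, and preserves $l$.

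On the marked tree $\bT_1$, take $f=F$ and $f'=\Psi^{-1}\circ F\circ\Psi$, the latter being extended by the identity on the discarded networks. These vertex-shifts have the same generations, and their graphs have the laws of $\bT_1$ and $\bT_2$.
\end{proof}

\subsection{Finite Generations}

The remaining class is much simpler.

\begin{proposition}
Two unimodular EFTs of class $\IF$ are foil-equivalent if and only if their sequences $n=(\#L_k)_{k\in\Z}$ have the same law. A law on sequences of positive integers occurs if and only if it becomes stationary when biased by $1/n_0$.
\end{proposition}

\begin{proof}
Consider networks with generations $L_k=\{k\}\times\{1,\dots,n_k\}$, marked by the second coordinate and carrying one or two parent maps. Let $e_k$ record $n_k$ and the numbers of the parents of the vertices of $L_k$. Such a network is unimodular if and only if the root is uniform in $L_0$ given $e$, and the law of $e$ biased by $1/n_0$ is stationary. For necessity, let each $u$ spread the mass $\varphi(u)$ evenly over its generation. Then let each $u\in L_k$ spread the mass $h(\theta^ke)/n_k$ evenly over $L_{k+1}$. For sufficiency, note that $\sum_{u\in L_0,v\in L_k}g(u,v)$ and $\sum_{u\in L_{-k},v\in L_0}g(u,v)$ have the same mean under the stationary law.

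Given two trees with the same law of $n$, number their generations uniformly at random. Couple the two stationary sequences so that they are conditionally independent given $n$. The pair is stationary. Biasing it by $n_0$ and choosing a uniform root gives a foil equivalence. The converse is clear. To realize a given law, make vertex 1 of each generation the parent of the whole next generation.
\end{proof}

\subsection{Bibliographical Comments}

The numbers $r_k$ are relative intensities of foils. These were introduced for point processes in \cite{BH}. They are used in \cite{BK}, together with averages as in Lemma~\ref{lem:avg}, to construct bijections between consecutive foils. The Poisson tree is a variant of the Next Row point-shift of \cite{BH}.

The back-and-forth method goes back to Dye \cite{Dy}. Bezuglyi and Golodets \cite{BG} classified the abelian cocycles of ergodic hyperfinite relations, up to weak equivalence, by their Mackey actions. The construction of $\Psi$ is a version of their uniqueness theorem for the cocycle $l$. It is given in full because $l$ must be preserved exactly and ergodicity is not assumed. The reduction of the invariant to the law of $r$, and the realization of every admissible law by an EFT, appear to be new. No analogue of Theorem~\ref{thm:complete} is claimed for non-unimodular networks.

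\end{document}
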